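\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{propo}[theo]{\sc Proposition}
\newtheorem{lema}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defe}[theo]{\sc Definition}
\newtheorem{rema}[theo]{\it Remark}
\newtheorem{say}[theo]{}

\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\epf}{\begin{flushright}{\it QED}\end{flushright}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AM}{{\sf AM}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\coNP}{{\sf coNP}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

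\begin{document}

\title[Semistability of Euclidean lattices]{Certifying semistability of Euclidean lattices\\ -- A tensor product approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for bounding the maximal slope of a Euclidean lattice by means of a tensor product with a random lattice, and use it to prove that exact semistability of lattices is in the class $\AM\cap\coNP$. We also prove the corresponding theorem for the canonical filtration of Stuhler and Grayson. In particular, computing this filtration is not $\NP$--hard unless the polynomial hierarchy collapses.
\end{abstract}

\maketitle
\small
\tableofcontents
\normalsize

\section{Introduction}
Let $L$ be a Euclidean lattice of rank $n$. It is called {\em semistable} if no sublattice $L'$ of rank $k>0$ has $\covol(L')^{1/k}<\covol(L)^{1/n}$. Stuhler (\cite{stuhler}) and Grayson (\cite{grayson}) showed that every lattice has a {\em canonical filtration} with semistable quotients, the analogue of the Harder--Narasimhan filtration of a vector bundle on a curve. Its first step is the largest sublattice which minimizes $\covol(L')^{1/k}$. This filtration is a main tool in the reverse Minkowski theorem of Regev and Stephens-Davidowitz (\cite{rs}), in Dadush's work on the covering radius (\cite{dadush}), and in the work of Reis and Rothvoss on integer programming (\cite{reis}). One is thus led to ask how hard it is to compute the filtration, or just to recognize a semistable lattice.

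If the rank $k$ is prescribed, the problem of minimizing $\covol(L')$ was studied by Dadush and Micciancio (\cite{dm}). For $k=1$ it is the shortest vector problem, which is $\NP$--hard under randomized reductions, even up to any constant factor (\cite{ajtai}, \cite{khot}). When $k$ is left free, the known results concern approximations. Dadush (\cite{dadush}) obtains polylogarithmic approximations in time $2^{O(n)}$. By \cite{rs} the minimum is determined up to a factor $O(\log n)$ by the smoothing parameter of the dual lattice, for which there are Arthur--Merlin protocols due to Chung, Dadush, Liu and Peikert (\cite{cdlp}; see also \cite{aps}). So a semistable lattice can be proved to be semistable ``up to a factor $O(\log n)$''. As far as we know, it has remained open whether the exact problem is $\NP$--hard.

In this paper we show that it is not, unless the polynomial hierarchy collapses. We do so by giving an Arthur--Merlin protocol for semistability itself, with no approximation factor and no promise on the input.

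The principle behind the protocol comes from curves. By a theorem of Faltings (\cite{faltings}), a vector bundle $E$ is semistable if and only if $E\otimes F$ has no cohomology for some non-zero bundle $F$. In the same spirit we tensor the dual of $L$ with a random lattice $M$ of large rank, and ask whether most classes modulo $L^\vee\otimes M$ have a representative of small operator norm. A sublattice of $L$ which is slightly too dense obstructs this by a factor exponential in the rank of $M$, and it turns out that there is no other obstruction. The averaging argument is a finite form of Rogers' mean value formula (\cite{rogers}), or of the hashing lemma for subset sums (\cite{in}). Challenging the prover with a random class is an idea of Goldwasser and Sipser (\cite{gs}); it was used for the covering radius by Guruswami, Micciancio and Regev (\cite{gmr}).

This detects an excess of slope of inverse polynomial size. An unstable lattice can, however, be exponentially close to a semistable one. To deal with this we reduce to a flag on whose graded pieces every nearly destabilizing subspace is either zero or everything. Such subspaces are then labelled by subsets of a finite set, and their degrees can be optimized exactly by submodular minimization. Finally, small deformations of the metric show that the prover has concealed none of these subspaces.

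Our main results are the following. Lattices are always given by rational Gram matrices, with entries written in binary.

\begin{theo} {\rm (Theorem \ref{main})} The problem of deciding whether a Euclidean lattice is semistable is in $\AM\cap\coNP$. The same holds for stability.
\end{theo}

\begin{theo} {\rm (Theorem \ref{canonical})} The set of pairs consisting of a lattice and its canonical filtration is in $\AM$. If computing the canonical filtration is $\NP$--hard, even under randomized Turing reductions, then the polynomial hierarchy collapses to its second level.
\end{theo}

One should not expect a polynomial time algorithm, since the canonical filtration solves the unique shortest vector problem with gap $\sqrt{2n}$ (Proposition \ref{usvp}).

Section 2 fixes notation and proves the inequality on degrees which we need, and Section 3 collects the facts from complexity theory. The tensor product criterion is proved in Section 4. Section 5 describes the nearly destabilizing subspaces, and Section 6 contains the protocol. The last section treats the canonical filtration and ends with some remarks on what is left open.

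\section{Euclidean lattices, basic facts}
Throughout, $L$ is the group $\bz^n$ with the inner product on $V=\br^n$ given by a positive definite rational matrix $G$. We write $\|v\|$ for the associated norm and $|v|$ for the standard norm. We fix an integer $B\ge 2$ with $B^2\geq\max(\tr G,\tr G^{-1})$, whose bit length is polynomial in that of $G$. Then
\begin{equation}\label{B}
B^{-1}|v|\le \|v\|\le B|v| ,
\end{equation}
and the same holds for the dual lattice $L^\vee$, which is $\bz^n$ with Gram matrix $G^{-1}$. A {\em subspace} will mean a subspace spanned by lattice vectors.

\begin{say}{\bf Slopes.} For a subspace $S\subset V$ put $\covol(S)=\covol(S\cap L)$, with $\covol(0)=1$. Define
\[
\deg S=-\log\covol(S),\qquad \mu(S)=\frac{\deg S}{\dim S},\qquad \mu_{\max}(L)=\max_{S\ne0}\mu(S),
\]
and write $\mu=\mu(V)$. The {\em defect} of $S$ is
\[
d(S)=\mu\dim S-\deg S .
\]
Thus $d(0)=d(V)=0$. The lattice is {\em semistable} if $d(S)\ge0$ for all $S$, and {\em stable} if $d(S)>0$ for all $S\neq 0,V$. Multiplying $G$ by $c>0$ lowers all slopes by $\frac12\log c$.

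The quotient lattice $L/S$ is the orthogonal projection of $L$ to $S^\perp$. We have $\covol(L)=\covol(S)\covol(L/S)$.
\end{say}

\begin{theo}\label{sg} {\rm (Stuhler \cite{stuhler}, Grayson \cite{grayson})} There is a unique flag of subspaces $0=S_0\subsetneq\dots\subsetneq S_t=V$ such that the lattices $(L\cap S_i)/S_{i-1}$ are semistable with strictly decreasing slopes. Moreover $d(S_i)\le0$ for all $i$, and $S_1$ is the largest subspace of slope $\mu_{\max}(L)$.
\end{theo}

\begin{say}{\bf Angles.} Let $P_S$ be the orthogonal projection on $S$. For an operator $X$ on $V$, we denote by $\|X\|$ its Hilbert--Schmidt norm. For two subspaces put
\[
\alpha(S,T)=\tr(P_SP_T)-\dim(S\cap T).
\]
The next lemma is Stuhler's inequality, in which we retain the term coming from the angles.
\end{say}

\begin{lema}\label{angle} We have $\alpha(S,T)\geq0$ and
\[
d(S\cap T)+d(S+T)+\tfrac12\alpha(S,T)\le d(S)+d(T).
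\]
\end{lema}

\pf Passing to $L/(S\cap T)$ divides each of the four covolumes by $\covol(S\cap T)$ and does not change $\alpha(S,T)$. The terms involving $\mu$ cancel. So we may assume that $S\cap T=0$.

Let $C$ be the matrix of inner products between orthonormal bases of $S$ and of $T$. Then $\alpha(S,T)=\tr(C^tC)\ge0$. Since $(S\cap L)\oplus(T\cap L)$ has finite index in $(S+T)\cap L$, we get
\[
\covol(S+T)\le\covol(S)\covol(T)\det(1-C^tC)^{1/2}.
\]
The eigenvalues of $C^tC$ lie in $[0,1)$, so $\det(1-C^tC)\le e^{-\tr(C^tC)}$.
\epf

\begin{lema}\label{size} A subspace $S$ with $d(S)\le1$ has a rational basis of bit length polynomial in that of $G$.
\end{lema}

\pf By \eqref{B}, $e^{-\mu}\le B$, so $\covol(S)\le eB^n$. By \eqref{B} again, the primitive integral Pl\"ucker vector of $S$ has standard norm at most $eB^{2n}$. Up to sign, the entries of the reduced echelon basis of $S$ are ratios of Pl\"ucker coordinates.
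\epf

\section{A summary of results from complexity theory}

\begin{say}\label{am}{\bf Arthur--Merlin protocols.} A promise problem consists of two disjoint sets of strings, the {\em yes} and the {\em no} instances. It has an {\em Arthur--Merlin protocol} if there is a polynomial time predicate $A(x,y,z)$, with $y$ and $z$ of length polynomial in that of $x$, such that for a uniformly random $y$ the probability that $A(x,y,z)$ holds for some $z$ is at least $2/3$ on yes instances $x$ and at most $1/3$ on no instances. One thinks of $y$ as the challenge of Arthur and of $z$ as the reply of Merlin. The languages with such a protocol form the class $\AM$.

We use the following facts.
\begin{enumerate}
\item (\cite{bm}) The error $1/3$ can be made exponentially small by parallel repetition. Allowing any fixed number of alternating messages, with Arthur's messages random and public, gives nothing new. Both statements apply to promise problems.
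\item (\cite{bhz}) If $\coNP\subset\AM$, then the polynomial hierarchy collapses to its second level.
\end{enumerate}
Primality can be tested in polynomial time (\cite{aks}). Given a rational basis of $S$, one can compute in polynomial time a basis of $S\cap L$, the rational number $\covol(S)^2$, the rational matrix $P_S$ and a Gram matrix of $L/S$, using Hermite normal forms (\cite{kb}).
\end{say}

\begin{say}{\bf Submodular functions.} Let $\mathcal R$ be the family of subsets $I\subset\{1,\dots,r\}$ which satisfy a given list of conditions of the forms ``$a\in I$'', ``$b\notin I$'' and ``$a\in I\Rightarrow b\in I$''. It is closed under union and intersection, and we assume that it is not empty. A function $f$ on $\mathcal R$ is {\em submodular} if $f(I\cap J)+f(I\cup J)\le f(I)+f(J)$. By a theorem of Gr\"otschel, Lov\'asz and Schrijver (\cite[\S10.3]{gls}), an integer valued submodular function on $\mathcal R$, given by an evaluation oracle, can be minimized in time polynomial in $r$ and the bit length of its values. Our functions take logarithmic values, so we need a small variant.
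\end{say}

\begin{lema}\label{sfm} Let $f:\mathcal R\to\br$ be submodular, with $|f|\le 2^p$ and with all non-zero values at least $2^{-p}$ in absolute value. Given an oracle which approximates $f$ to any requested number of bits, one can decide whether $\min f$ is negative, zero or positive in time polynomial in $r$ and $p$.
\end{lema}

\pf Put $N=2^p(r^2+3)$. For each $I$ fix, by means of the oracle, an integer $\tilde f(I)$ within $1$ of $Nf(I)$, and let $g(I)=\tilde f(I)+2|I|(r-|I|)$.

If $I$ and $J$ are incomparable, the second summand satisfies the submodular inequality with a margin $4|I\smallsetminus J|\,|J\smallsetminus I|\ge4$, which absorbs the rounding errors. If they are comparable, the inequality is trivial. So $g$ is submodular.

Now $g(I)<-1$ if $f(I)<0$; we have $-1\le g(I)\le 1+r^2/2$ if $f(I)=0$; and $g(I)>1+r^2/2$ if $f(I)>0$. Hence $\min g$ determines the sign of $\min f$.
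\epf

\section{A tensor product criterion for the maximal slope}
In this section $\Lambda=L^\vee$, and $\eps$ is the reciprocal of a positive integer. If $W\subset\Lambda_\br$ is a subspace of codimension $k$, then $\Lambda/W$ is dual to $S\cap L$, where $S$ is the annihilator of $W$. Hence
\begin{equation}\label{dual}
\mu_{\max}(L)=\max_{W\ne\Lambda_\br}\ \frac{\log\covol(\Lambda/W)}{{\rm codim}\, W}.
\end{equation}

\begin{say}{\bf The parameters.} For a positive integer $m$, put
\[
\rho=(2^nB)^n,\quad \eta=\frac{\eps}{100n},\quad \sigma=n\rho m,\quad R_1=\frac{\sigma}{\eta},\quad R=R_1-\sigma .
\]
We take for $m$ the least multiple of $2/\eps$ such that
\begin{equation}\label{m}
m\ge 2n^2/\eta^2\qquad\text{and}\qquad 2^{\eps m}\ge(5BR_1)^{10n^2}.
\end{equation}
Since $R_1$ is linear in $m$, the number $m$ is bounded by a polynomial in $n$, $\log B$ and $1/\eps$.

Let $\Omega$ be the volume of the ball of radius $R_1$ in $\br^m$. This ball contains a cube of side $2R_1/\sqrt m\geq 200$, so $\Omega\ge200^m$. Let $q$ be any prime with
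\begin{equation}\label{q}
\Omega e^{-\eps m/2}\le q\le4\Omega e^{-\eps m/2}.
\end{equation}
By \eqref{m} we have
\begin{equation}\label{qbig}
q\geq e^m>(2BR)^n\qquad\text{and}\qquad e^{-\eps m/2}\le 1/100 .
\end{equation}
\end{say}

\begin{say}{\bf Tensors of bounded operator norm.} We view $x\in\Lambda_\br\otimes\br^m$ as a tuple $(x_1,\dots,x_m)$ of vectors of $\Lambda_\br$. For a unit vector $u\in\Lambda_\br$, the {\em row} of $x$ along $u$ is $(\langle x_j,u\rangle)_j\in\br^m$. Let $K(s)$ be the set of $x$ all of whose rows have length at most $s$; this is the ball of radius $s$ for the operator norm. Put
\[
\cb=K(R)\cap\Lambda^m .
\]
Note that $\|x_j\|\le R$ for $x\in K(R)$, and that
\begin{equation}\label{small}
\|z_j\|\le n\rho\ \text{ for all } j\quad\Longrightarrow\quad z\in K(\sigma).
\end{equation}
For $a\in(\bz/q)^m$ define
\[
h_a:\Lambda^m\to\Lambda/q\Lambda,\qquad h_a(x)=\sum_ja_jx_j .
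\]
The kernel of $h_a$ is the tensor product $\Lambda\otimes M_a$, where $M_a$ is the lattice of $z\in\bz^m$ with $\sum a_jz_j\equiv0 \bmod q$. Let
\[
\theta(a)=|h_a(\cb)|/q^n .
\]
\end{say}

\begin{theo}\label{criterion} With the above notation:
\begin{enumerate}
\item If $\mu_{\max}(L)\le0$, the mean of $\theta(a)$ over all $a$ is at least $99/100$.
\item If $\mu_{\max}(L)\ge\eps$, then $\theta(a)\le1/100$ for every $a$.
\end{enumerate}
\end{theo}

We first prove two counting lemmas.

\begin{lema}\label{lower} We have $|\cb|\ge\frac12\,\Omega^n\,e^{-\eps m/25}\covol(\Lambda)^{-m}$.
\end{lema}

\pf The standard fundamental parallelepiped of $\Lambda$ lies in the ball of radius $nB\le n\rho$. By \eqref{small}, the translates of its $m$-th power by the points of $\cb$ cover $K(R-\sigma)$. Since $R-\sigma=(1-2\eta)R_1$, this gives
\[
|\cb|\covol(\Lambda)^m\ge\vol K\big((1-2\eta)R_1\big).
\]
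Fix an orthonormal basis of $\Lambda_\br$, and choose the $n$ corresponding rows $y_1,\dots,y_n$ independently and uniformly in the ball of radius $s=(1-3\eta)R_1$ of $\br^m$. For $i\ne l$ the mean of $\langle y_i,y_l\rangle^2$ is at most $s^4/m$. By \eqref{m} and Markov's inequality, $\sum_{i\ne l}\langle y_i,y_l\rangle^2\le\eta^2s^4$ with probability at least $1/2$. In that event the largest eigenvalue of the Gram matrix of the rows is at most $(1+\eta)s^2\le(1-2\eta)^2R_1^2$. Therefore
\[
\vol K\big((1-2\eta)R_1\big)\ge\tfrac12\,\Omega^n(1-3\eta)^{mn}.
\]
Finally $1-3\eta\ge e^{-4\eta}$ and $4\eta n=\eps/25$.
\epf

\begin{lema}\label{upper} Suppose that $\mu_{\max}(L)\le0$. Let $W\subset\Lambda_\br$ be a subspace of codimension $k$. Then every coset of $W^m$ contains at most $\Omega^{n-k}\covol(\Lambda)^{-m}$ points of $\cb$.
\end{lema}

\pf By \eqref{dual}, $\covol(\Lambda)\le1$ and $\covol(\Lambda\cap W)\ge\covol(\Lambda)$. The first inequality settles the case $W=0$, so let $W\neq 0$.

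Choose a basis of $\Lambda\cap W$ which is reduced in the sense of \cite{lll}. The lengths $b_i$ of its Gram--Schmidt vectors satisfy $b_i^2\ge2^{1-i}b_1^2$, and so $b_i\ge(2^nB)^{-1}$. Let $C\subset W$ be the open box centred at $0$, with edges along the Gram--Schmidt vectors and of lengths $\min(b_i,\rho)$. Its translates by $\Lambda\cap W$ are disjoint, and it lies in the ball of radius $n\rho$.

If all $b_i\le\rho$, then $\vol C=\covol(\Lambda\cap W)$. Otherwise $\vol C\ge\rho(2^nB)^{-n}=1$. In both cases $\vol C\ge\covol(\Lambda)$.

Orthogonal projection maps the points of $\cb$ in a coset of $W^m$ injectively into a coset of $(\Lambda\cap W)^m$ in $W^m$. The translates of $C^m$ by their images are disjoint. By \eqref{small}, they lie in the set of points of $W^m$ whose $n-k$ rows along an orthonormal basis of $W$ have length at most $R_1$. This set has volume $\Omega^{n-k}$, and the lemma follows.
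\epf

\noindent{\it Proof of Theorem \ref{criterion}}:

(1): Let $x,x'$ be independent and uniform in $\cb$, and let $W(x,x')$ be the span of the vectors $x_j-x_j'$. These are integral vectors of standard norm at most $2BR$. So at most $(5BR_1)^{n^2}$ subspaces occur as $W(x,x')$.

By Hadamard's inequality and \eqref{qbig}, every minor of the integral matrix $x-x'$ is less than $q$ in absolute value. Hence its rank modulo $q$ is $\dim W(x,x')$. For fixed $x,x'$ and uniform $a$, the probability that $h_a(x)=h_a(x')$ is therefore $q^{-\dim W(x,x')}$.

For fixed $a$, let $c(a)$ be the probability that $h_a(x)=h_a(x')$. We obtain
\begin{equation}\label{collision}
{\mathbb E}_a\big[q^nc(a)\big]=\sum_Wq^{{\rm codim}\,W}\Pr\big[W(x,x')=W\big].
\end{equation}
The term with $W=\Lambda_\br$ is at most $1$. By Lemmas \ref{lower} and \ref{upper}, together with \eqref{m}, \eqref{q} and \eqref{qbig}, a term with codimension $k\ge1$ is at most
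\[
2(q/\Omega)^ke^{\eps m/25}\le8e^{-\eps m/2+\eps m/25}\le8e^{-2\eps m/5}\le8(5BR_1)^{-4n^2}.
\]
So the sum in \eqref{collision} is at most $1+8(5BR_1)^{-3n^2}\le101/100$. By the Cauchy--Schwarz inequality, $\theta(a)\ge1/(q^nc(a))$. Jensen's inequality now shows that the mean of $\theta(a)$ is at least $100/101$.

(2): By \eqref{dual} there is a $W$ of codimension $k\ge1$ such that $\Lambda'=\Lambda/W$ has covolume at least $e^{k\eps}$. The covering radius of $\Lambda'$ is at most that of $\Lambda$, so its Voronoi cell lies in the ball of radius $nB$. Place the $m$-th power of this cell at each point of the image of $\cb$ in $(\Lambda')^m$. Using \eqref{small} and comparing volumes as in Lemma \ref{upper}, we see that this image has at most $\Omega^ke^{-k\eps m}$ points.

The map $h_a$ commutes with the projection $\Lambda\to\Lambda'$. Further, $\Lambda/q\Lambda\to\Lambda'/q\Lambda'$ is a surjective homomorphism onto a group of order $q^k$. Hence
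\[
\theta(a)\le(\Omega e^{-\eps m}/q)^k\le e^{-\eps m/2}\le1/100.
\]
\epf

\begin{coro}\label{gap} Consider pairs $(G,\eps)$, with the integer $1/\eps$ written in unary. The promise problem with yes instances $\mu_{\max}(L)\le0$ and no instances $\mu_{\max}(L)\ge\eps$ has an Arthur--Merlin protocol.
\end{coro}

\pf Since $m$ is even, $\Omega=\pi^{m/2}R_1^m/(m/2)!$. So Arthur can compute an integer $q_0$ between $\Omega e^{-\eps m/2}$ and twice this number. Merlin names a prime $q\in[q_0,2q_0]$, which exists by Bertrand's postulate, and Arthur checks it.

Arthur then sends uniformly random $a\in(\bz/q)^m$ and $u\in\Lambda/q\Lambda$; these can be produced from random bits with exponentially small bias. Merlin replies with $x\in\Lambda^m$, and Arthur accepts if $h_a(x)=u$ and $x\in K(R)$. The last condition says that an explicit rational symmetric matrix is positive semidefinite, and can be checked in polynomial time. Now apply Theorem \ref{criterion} and \ref{am}(1).
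\epf

\begin{rema} Chen and Yuan (\cite{cy}) have recently proved Bost's conjecture that the tensor product of two semistable lattices is semistable. We do not need this result. Theorem \ref{criterion} concerns a covering property of $\Lambda\otimes M$, for a random $M$ of much larger rank.
\end{rema}

\section{Subspaces of small defect}
From now on $n\ge2$. We fix the following numbers, which depend only on $n$:
\begin{equation}\label{constants}
\beta=\frac1{100n^3},\qquad\kappa=\frac{\beta^2}{10n},\qquad\delta=\frac{\kappa}{2n^2},\qquad\tau=\frac\delta n,\qquad\eps=\tau\beta .
\end{equation}
Observe that $1/\eps=2\cdot10^7n^{13}$.

\begin{say}{\bf Reduction to a flag.} Let $0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r=V$ be a flag of subspaces. Put $n_a=\dim F_a/F_{a-1}$ and $Q_a=P_{F_a}-P_{F_{a-1}}$. For $I\subset\{1,\dots,r\}$ write $n_I=\sum_{a\in I}n_a$ and $Q_I=\sum_{a\in I}Q_a$. For a subspace $S$, let $\gr_aS$ be the image of $S\cap F_a$ in $F_a/F_{a-1}$. By the definition of $\alpha$,
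\begin{equation}\label{trace}
\tr(P_SQ_a)=\dim\gr_aS+\alpha(S,F_a)-\alpha(S,F_{a-1}).
\end{equation}
We say that $S$ is {\em compatible} with the flag if each $\gr_aS$ is either $0$ or $F_a/F_{a-1}$. Its {\em type} is then the set $I=\{a\mid\gr_aS\ne0\}$, and $\dim S=n_I$.
\end{say}

\begin{lema}\label{types} Suppose that $d\ge-\delta$ on all subspaces, and that $d(F_a)\le\kappa$ for all $a$. Let $S$ and $T$ have defect at most $\kappa$.
\begin{enumerate}
\item We have $0\le\alpha(S,T)\le5\kappa$.
\item If $S$ is compatible of type $I$, then $\|P_S-Q_I\|\le\beta$.
\item If $S$ and $T$ are compatible of types $I$ and $J$, then $S\cap T$ and $S+T$ are compatible of types $I\cap J$ and $I\cup J$. In particular, $I=J$ implies $S=T$.
\end{enumerate}
\end{lema}

\pf (1): By Lemma \ref{angle}, $\alpha(S,T)\le4\kappa+4\delta\le5\kappa$.

(2): By (1) and \eqref{trace}, $\tr(P_SQ_a)\ge n_a-5\kappa$ for $a\in I$. Hence
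\[
\|P_S-Q_I\|^2=2n_I-2\tr(P_SQ_I)\le10n\kappa=\beta^2 .
\]

(3): A projection has norm at most $\sqrt n$. So (1) and (2) give
\[
\dim(S\cap T)\ge\tr(P_SP_T)-5\kappa\ge\tr(Q_IQ_J)-2\sqrt n\,\beta-5\kappa>n_{I\cap J}-1 .
\]
On the other hand, $\gr_a(S\cap T)=0$ for $a\notin I\cap J$. Thus $S\cap T$ is compatible of type $I\cap J$. It follows that $\dim(S+T)=n_{I\cup J}$. Since $\gr_a(S+T)$ is everything for $a\in I\cup J$, it vanishes for all other $a$. If $I=J$, then $S\cap T$ has the same dimension as $S$ and $T$.
\epf

\begin{defe}\label{frame} A {\em frame} consists of a flag $(F_a)$ as above and subspaces $D_1,\dots,D_r$ compatible with it, such that for every $a$:
\begin{enumerate}
\item the type $I_a$ of $D_a$ contains $a$;
\item $d(F_a)\le n\delta$ and $d(D_a)\le n\delta$.
\end{enumerate}
A set $I\subset\{1,\dots,r\}$ is {\em admissible} if $a\in I$ implies $I_a\subset I$. For admissible $I$ we put $D_I=\sum_{a\in I}D_a$.
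\end{defe}

\begin{lema}\label{submod} Suppose that $d\ge-\delta$ on all subspaces, and let a frame be given. For admissible $I$, the subspace $D_I$ is compatible of type $I$ and $d(D_I)\le\kappa$. The function $I\mapsto d(D_I)$ is submodular on the admissible sets.
\end{lema}

\pf By Lemma \ref{angle} and induction, a sum of $j\le n$ of the $D_a$ has defect at most $jn\delta+(j-1)\delta\le\kappa$. So Lemma \ref{types}(3) applies each time a summand is added. Hence $D_I$ is compatible of type $\bigcup_{a\in I}I_a=I$.

Clearly $D_I+D_J=D_{I\cup J}$. The subspace $D_I\cap D_J$ contains $D_{I\cap J}$ and, by Lemma \ref{types}(3), has the same dimension. So the two are equal, and submodularity follows from Lemma \ref{angle}.
\epf

\begin{propo}\label{exist} Let $L$ be semistable. Then there is a frame such that
\begin{enumerate}
\item all $F_a$ and $D_a$ have defect at most $(n-1)\delta$;
\item every subspace of defect at most $\delta$ is compatible, of admissible type.
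\end{enumerate}
\end{propo}

\pf Let $\cf$ be the set of subspaces of defect at most $\delta$. Since $d\ge0$, Lemma \ref{angle} shows that intersecting a subspace with a member of $\cf$, or adding a member of $\cf$ to it, raises its defect by at most $\delta$.

Start with the flag $0\subset V$. If some $S\in\cf$ is not compatible with the current flag $(F_a)$, replace the flag by
\[
S\cap F_0\subset\dots\subset S\cap F_r=S+F_0\subset\dots\subset S+F_r ,
\]
omitting repetitions. The new graded pieces have as dimensions the non-zero numbers among $\dim\gr_aS$ and $n_a-\dim\gr_aS$. So the new flag is strictly longer. After at most $n-1$ steps we reach a flag with which every member of $\cf$ is compatible, and whose terms have defect at most $(n-1)\delta$.

Let $D_a$ be the intersection of all members of $\cf$ whose type contains $a$; note that $V$ is one of them. We reach $D_a$ from $V$ by intersecting with such members one at a time, lowering the dimension at each step. There are at most $n$ steps, so all the defects involved are at most $n\delta\le\kappa$. By Lemma \ref{types}(3), $D_a$ is compatible and its type $I_a$ contains $a$. In particular $D_a\ne0$, so there were at most $n-1$ steps and $d(D_a)\le(n-1)\delta$.

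Finally, let $S\in\cf$ have type $I$ and let $a\in I$. Then $D_a\subset S$, and hence $I_a\subset I$.
\epf

\section{The main theorem}
We now show how Arthur can check that a frame accounts for all subspaces of non-positive defect. The constants are those of \eqref{constants}.

\begin{say}{\bf Deformations of the metric.} Given a frame, let $\cx$ be the following set of self-adjoint operators on $V$:
\begin{enumerate}
\item[\bf(a)] the operator $0$;
\item[\bf(b)] the operators $\pm X_1,\dots,\pm X_s$, where $(X_i)$ is an orthogonal basis of the orthogonal complement of $Q_1,\dots,Q_r$ in the space of self-adjoint operators, scaled so that $1/2\le\|X_i\|\le1$;
\item[\bf(c)] the operators $\frac12(Q_a/n_a-Q_b/n_b)$, for all $a$ and all $b\in I_a$.
\end{enumerate}
The $Q_a$ and the trace form are rational, so the Gram--Schmidt process produces such a set of rational matrices in polynomial time. We have $s\le n^2$ and $|\cx|\le3n^2+1$. Every $X\in\cx$ satisfies $\|X\|\le1$ and
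\begin{equation}\label{nonpos}
\tr(XQ_I)\le0\qquad\text{for all admissible } I.
\end{equation}

Let $L_X$ be the group $L$ with the inner product $\langle(1-\tau X)v,w\rangle$. Write $\deg_X$ for the degree in $L_X$, and put $d_X(S)=\mu\dim S-\deg_XS$, where $\mu$ is still the slope of $L$. If $\xi_i$ are the eigenvalues of $P_SX$ on $S$, then
\[
d_X(S)=d(S)+\tfrac12\sum_i\log(1-\tau\xi_i).
\]
Since $\sum\xi_i^2\le1$, and $|\log(1-u)+u|\le u^2$ for $|u|\le1/2$, we get
\begin{equation}\label{variation}
\Big|\,d_X(S)-d(S)+\frac\tau2\tr(XP_S)\Big|\le\frac{\tau^2}2 .
\end{equation}
\end{say}

\begin{propo}\label{complete} Let $L$ be semistable, with a frame as in Proposition \ref{exist}. Then $\mu_{\max}(L_X)\le\mu+\eps$ for all $X\in\cx$.
\end{propo}

\pf It suffices to show that $d_X(S)\ge-\eps$ for all $S$.

If $d(S)>\delta$, we use $|\tr(XP_S)|\le n$ in \eqref{variation} and get $d_X(S)\ge\delta/2-\tau^2/2>0$.

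If $d(S)\le\delta$, then $S$ is compatible of admissible type. By \eqref{nonpos} and Lemma \ref{types}(2), $\tr(XP_S)\le\beta$. Since $d(S)\geq 0$ and $\tau\le\beta$, \eqref{variation} gives $d_X(S)\ge-\tau\beta=-\eps$.
\epf

\begin{propo}\label{sound} Let $L$ be any lattice with a frame. Suppose that $\mu_{\max}(L_X)<\mu+3\eps$ for all $X\in\cx$. Then $d\ge-\delta$ on all subspaces, and every subspace $S$ with $d(S)\le0$ is equal to $D_I$ for some admissible $I$.
\end{propo}

\pf The hypothesis gives $d_X\ge-3n\eps$ on all subspaces, for every $X\in\cx$. Taking $X=0$ we get $d\ge-3\beta\delta\ge-\delta$. So Lemmas \ref{types} and \ref{submod} are available. Let $d(S)\le0$. By \eqref{variation},
\begin{equation}\label{tests}
\tr(XP_S)\le6n\beta+\tau\le7n\beta\qquad\text{for all } X\in\cx.
\end{equation}
The rest of the proof has two steps.

\smallskip
\noindent{\it Compatibility with the flag}: Put $t_a=\tr(P_SQ_a)/n_a$. The orthogonal projection of $P_S$ on the span of the $Q_a$ is $\sum t_aQ_a$. Applying \eqref{tests} to the operators in {\bf(b)}, we get
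\[
\Big\|P_S-\sum_at_aQ_a\Big\|^2=\sum_{i=1}^s\frac{\tr(X_iP_S)^2}{\|X_i\|^2}\le\gamma^2,\qquad\text{where }\gamma=14n^2\beta .
\]
For a unit vector $u$ in the image of $Q_a$ this gives $\|P_Su-t_au\|\le\gamma$. Hence $t_a$ is within $\gamma$ of an eigenvalue $e_a\in\{0,1\}$ of $P_S$. By \eqref{trace} and Lemma \ref{types}(1),
\[
|\dim\gr_aS-e_an_a|\le n\gamma+5\kappa<1 .
\]
So $\dim\gr_aS=e_an_a$. In other words, $S$ is compatible, of type $I=\{a\mid e_a=1\}$.

\smallskip
\noindent{\it Admissibility of the type}: Suppose that $a\in I$ and $b\in I_a\smallsetminus I$. The corresponding operator $X$ in {\bf(c)} has
\[
\tr(XP_S)=\tfrac12(t_a-t_b)\ge\tfrac12-\gamma>7n\beta ,
\]
which contradicts \eqref{tests}. So $I$ is admissible.

By Lemma \ref{submod}, $D_I$ is compatible of type $I$ and has defect at most $\kappa$. Lemma \ref{types}(3) now gives $S=D_I$.
\epf

\begin{theo}\label{main} The set of rational Gram matrices of semistable lattices is in $\AM\cap\coNP$. So is the set of rational Gram matrices of stable lattices.
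\end{theo}

\pf The case $n=1$ is trivial. For a subspace $S$, the number
\begin{equation}\label{rational}
e^{2n\,d(S)}=\covol(S)^{2n}/\covol(L)^{2\dim S}
\end{equation}
is rational and can be computed in polynomial time. So the sign of $d(S)$ can be found exactly, and $d(S)$ can be approximated to polynomially many bits. By Lemma \ref{size}, a subspace violating semistability or stability has a basis of polynomial length. Hence both sets are in $\coNP$.

\smallskip
\noindent{\it The protocol for semistability}: Merlin sends bases of polynomial length for subspaces $F_a$ and $D_a$. Arthur accepts if the following three tests are passed.
\begin{enumerate}
\item He checks by linear algebra that $(F_a)$ is a flag and that each $D_a$ is compatible, with type containing $a$. He computes the defects of the $F_a$ and $D_a$ to within $\delta/2$, and requires the computed values to be at most $(n-\frac12)\delta$. Data which pass this test form a frame.
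\item He runs the algorithm of Lemma \ref{sfm} on the function $I\mapsto d(D_I)$ on admissible sets, and requires the answer that the minimum is not negative. By \eqref{rational}, the bounds in that lemma hold with $p$ polynomial in the input length. He rejects if the algorithm fails or exceeds its time bound, as it may when the function is not submodular.
\item He computes a rational $c>0$ with $\mu+\eps\le\frac12\log c\le\mu+2\eps$. For every $X\in\cx$, in parallel, he runs the protocol of Corollary \ref{gap} with parameter $\eps$ on $c$ times the Gram matrix of $L_X$, with the error reduced to $1/(12n^2)$. He requires all the runs to accept.
\end{enumerate}
In the third test, the instance attached to $X$ is a yes instance if $\mu_{\max}(L_X)\le\mu+\eps$, and a no instance if $\mu_{\max}(L_X)\ge\mu+3\eps$. Since $1/\eps$ is polynomial in $n$, Arthur works in polynomial time. The number of messages is bounded, so \ref{am}(1) applies.

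\smallskip
\noindent{\it Completeness}: Let $L$ be semistable. Merlin sends the frame of Proposition \ref{exist}, which has polynomial length by Lemma \ref{size}. It passes the first test, and it passes the second by Lemma \ref{submod}. By Proposition \ref{complete}, all instances in the third test are yes instances. So Arthur rejects with probability at most $(3n^2+1)/(12n^2)\le1/3$.

\smallskip
\noindent{\it Soundness}: Let $d(S)<0$ for some $S$, and suppose that Merlin's data pass the first test. If $\mu_{\max}(L_X)\ge\mu+3\eps$ for some $X\in\cx$, then the third test is passed with probability at most $1/(12n^2)$. Otherwise Proposition \ref{sound} applies. It shows that $d\ge-\delta$ and that $S=D_I$ for an admissible $I$. By Lemma \ref{submod} the function in the second test is submodular. So the algorithm correctly reports a negative minimum, and Arthur rejects.

\smallskip
\noindent{\it Stability}: We add a requirement to the second test. For each pair $(a,b)$, the minimum of $d(D_I)$ over the admissible sets with $a\in I$ and $b\notin I$, if there are any, must be positive. This is again decided by Lemma \ref{sfm}. A stable lattice passes, since $D_I\ne0,V$ for these sets. If $d(S)\le0$ for some $S\ne0,V$, the argument for soundness applies without change, because Proposition \ref{sound} includes subspaces of defect zero.
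\epf

\section{The canonical filtration}
We describe a flag by the reduced echelon bases of its terms, so that the description is unique. By Theorem \ref{sg} and Lemma \ref{size}, the canonical filtration has a description of polynomial length.

\begin{theo}\label{canonical} The set of pairs consisting of a rational Gram matrix and the canonical filtration of the corresponding lattice is in $\AM$. If an $\NP$--complete problem can be solved in randomized polynomial time, with bounded error, using an oracle for the canonical filtration, then $\coNP\subset\AM$ and the polynomial hierarchy collapses to its second level.
\end{theo}

\pf Given a flag, Arthur computes Gram matrices of the successive quotients. He checks that their slopes decrease strictly, which amounts to comparing rational numbers as in \eqref{rational}. He then runs the protocol of Theorem \ref{main} on all the quotients in parallel, with reduced error. By the uniqueness in Theorem \ref{sg}, this proves the first statement.

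Suppose that an algorithm as in the second statement exists, say for satisfiability. We may assume that its error is at most $1/10$. To prove that a formula is unsatisfiable, we proceed as follows. Arthur sends the random bits of the algorithm, and Merlin sends the answers to all its oracle queries. Arthur simulates the algorithm with these answers and checks that it outputs ``unsatisfiable''. Finally all the answers are verified in parallel by the first statement, with total error at most $1/10$.

For an unsatisfiable formula, the correct answers are accepted with probability at least $4/5$. For a satisfiable formula, with probability at least $9/10$ Merlin must give a wrong answer in order to obtain the required output, and he is then caught with probability at least $9/10$. So $\coNP\subset\AM$, and we conclude by \ref{am}.
\epf

The same conclusion holds for anything which can be read off from the filtration. Examples are the exact value of $\mu_{\max}(L)$ and a sublattice minimizing $\covol(L')^{1/k}$ over all ranks $k$. In the other direction, we record a simple consequence of Minkowski's second theorem.

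\begin{propo}\label{usvp} Let $\lambda_1\le\lambda_2$ be the first two successive minima of $L$, and suppose that $\lambda_2>\sqrt{2n}\,\lambda_1$. Then the first step of the canonical filtration is the line spanned by a shortest vector.
\end{propo}

\pf This line has covolume $\lambda_1$, and every other line has covolume at least $\lambda_2$. If $\dim S=k\ge2$, Minkowski's second theorem gives
\[
\covol(S)\ge k^{-k/2}\lambda_1\lambda_2^{k-1}>\lambda_1^k\,(2^{k-1}/k)^{1/2}\ge\lambda_1^k .
\]
So the line of a shortest vector is the only subspace of maximal slope.
\epf

\begin{rema} The unique shortest vector problem with a polynomial gap is the hardness assumption behind the cryptosystem of Ajtai and Dwork (\cite{ad}). If this assumption holds and the polynomial hierarchy does not collapse, then the canonical filtration is neither computable in polynomial time nor $\NP$--hard.
\end{rema}

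\begin{rema} There is no conflict with the hardness of the shortest vector problem. The canonical filtration determines only the concave hull of the points $(\dim S,\deg S)$, and the point given by a shortest vector may lie far below this hull.
\end{rema}

\begin{rema} We have made no attempt to optimize the polynomials. Randomness enters only through Corollary \ref{gap}, so a deterministic certificate for that promise problem would place exact semistability in $\NP\cap\coNP$. We do not know whether such a certificate exists, nor whether the canonical filtration can be computed exactly in time $2^{O(n)}$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{aks} M. Agrawal, N. Kayal and N. Saxena, PRIMES is in P, {\it Ann. of Math.} {\bf 160} (2004), 781--793.

\bibitem{ajtai} M. Ajtai, The shortest vector problem in $L_2$ is NP-hard for randomized reductions, {\it Proc. STOC} (1998).

\bibitem{ad} M. Ajtai and C. Dwork, A public-key cryptosystem with worst-case/average-case equivalence, {\it Proc. STOC} (1997).

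\bibitem{aps} N. Alamati, C. Peikert and N. Stephens-Davidowitz, New (and old) proof systems for lattice problems, {\it Proc. PKC} (2018).

\bibitem{bm} L. Babai and S. Moran, Arthur--Merlin games: a randomized proof system, and a hierarchy of complexity classes, {\it J. Comput. System Sci.} {\bf 36} (1988), 254--276.

\bibitem{bhz} R. Boppana, J. H\aa stad and S. Zachos, Does co-NP have short interactive proofs?, {\it Inform. Process. Lett.} {\bf 25} (1987), 127--132.

\bibitem{cy} H. Chen and Y. Yuan, On the tensor product of semistable Hermitian adelic vector bundles over an adelic curve, arXiv:2611.28474.

\bibitem{cdlp} K.-M. Chung, D. Dadush, F.-H. Liu and C. Peikert, On the lattice smoothing parameter problem, {\it Proc. CCC} (2013).

\bibitem{dadush} D. Dadush, On approximating the covering radius and finding dense lattice subspaces, {\it Proc. STOC} (2019).

\bibitem{dm} D. Dadush and D. Micciancio, Algorithms for the densest sub-lattice problem, {\it Proc. SODA} (2013).

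\bibitem{faltings} G. Faltings, Stable $G$-bundles and projective connections, {\it J. Algebraic Geom.} {\bf 2} (1993), 507--568.

\bibitem{gs} S. Goldwasser and M. Sipser, Private coins versus public coins in interactive proof systems, {\it Proc. STOC} (1986).

\bibitem{grayson} D. Grayson, Reduction theory using semistability, {\it Comment. Math. Helv.} {\bf 59} (1984), 600--634.

\bibitem{gls} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, {\it Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{gmr} V. Guruswami, D. Micciancio and O. Regev, The complexity of the covering radius problem, {\it Comput. Complexity} {\bf 14} (2005), 90--121.

\bibitem{in} R. Impagliazzo and M. Naor, Efficient cryptographic schemes provably as secure as subset sum, {\it J. Cryptology} {\bf 9} (1996), 199--216.

\bibitem{kb} R. Kannan and A. Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix, {\it SIAM J. Comput.} {\bf 8} (1979), 499--507.

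\bibitem{khot} S. Khot, Hardness of approximating the shortest vector problem in lattices, {\it J. ACM} {\bf 52} (2005), 789--808.

\bibitem{lll} A. K. Lenstra, H. W. Lenstra and L. Lov\'asz, Factoring polynomials with rational coefficients, {\it Math. Ann.} {\bf 261} (1982), 515--534.

\bibitem{rs} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski theorem, {\it Ann. of Math.} {\bf 199} (2024), 1--49.

\bibitem{reis} V. Reis and T. Rothvoss, The subspace flatness conjecture and faster integer programming, {\it Proc. FOCS} (2023).

\bibitem{rogers} C. A. Rogers, Mean values over the space of lattices, {\it Acta Math.} {\bf 94} (1955), 249--287.

\bibitem{stuhler} U. Stuhler, Eine Bemerkung zur Reduktionstheorie quadratischer Formen, {\it Arch. Math.} {\bf 27} (1976), 604--610.

\end{thebibliography}

\end{document}
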